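\documentclass[reqno,a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\titleformat{\section}{\centering\bfseries\scshape\Large}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries\scshape\large}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\textsc{\bfseries A short proof of the existence of uniformly balanced $H$-factors}}
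\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph on $r$ vertices, and colour the edges of $K_{nrk}$ using each of $k$ colours equally often.
Banerjee and Hollom (2026) showed that some $H$-factor then uses each colour equally often, up to an error depending only on $k$ and $r$, and that a similar statement holds when the colours are unit vectors.
We give a short proof of both results, using only the Shapley--Folkman lemma and a single averaging argument.
The proof also gives an error linear in $k$.
For perfect matchings, this improves the bound of $O(k^2)$ due to Hogan, Scott, and Tsarev.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How closely can a spanning subgraph of prescribed shape reflect the colour distribution of an edge-coloured complete graph?
We consider this question for \emph{$H$-factors}, which are collections of vertex-disjoint copies of a graph $H$ covering every vertex.
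An edge-colouring is \emph{balanced} if its colour classes all have the same size.
Banerjee and Hollom \cite{BH26} proved that a balanced colouring always admits an $H$-factor whose imbalance is bounded independently of the order of the host graph.
Our aim is to give a simple proof of their theorem, in the following form.

\begin{theorem}
\label{thm:colours}
Let $k,r\geq 2$ and $n\geq 1$, and let $H$ be a graph on $r$ vertices.
Every balanced colouring $c\colon E(K_{nrk})\to[k]$ admits an $H$-factor $F$ with
\begin{equation}
\label{eq:deviation}
\sum_{i=1}^k \abs[\bigg]{\abs{E(F)\cap c^{-1}(i)}-\frac{\abs{E(F)}}{k}}\leq 4k^{3/2}r^3.
\end{equation}
\end{theorem}

The bound in \cite[Theorem 1.1]{BH26} is $(8kr)^{(8kr)^k}$.
It is derived there from a theorem about colourings by unit vectors, which we also prove.
Except where stated otherwise, $\norm{\cdot}$ denotes the Euclidean norm.

\begin{theorem}
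\label{thm:vectors}
Let $d,r\geq 2$ and $n\geq 1$, and let $H$ be a graph on $r$ vertices.
If $c\colon E(K_{nr})\to\mathbb{S}^{d-1}$ satisfies $\norm{\sum_{e\in E(K_{nr})}c(e)}\leq\alpha$, then some $H$-factor $F$ of $K_{nr}$ has
\[
\norm[\bigg]{\sum_{e\in E(F)}c(e)}\leq 8dr^3+\frac{\alpha}{n}.
\]
\end{theorem}

In \cite[Theorem 1.2]{BH26}, the colours come from a fixed finite set $S\subseteq\mathbb{S}^{d-1}$ and the bound is $C_{S,r}+2\alpha/n$, with $C_{S,r}=(8dr)^{(8dr)^{d+1}}$ when $S$ is a regular simplex.
Theorems~\ref{thm:colours} and~\ref{thm:vectors} therefore contain both results of \cite{BH26}, including the explicit constants.

Write $c(G)$ for the sum of the vectors $c(e)$ over the edges of a graph or edge set $G$.
Both theorems follow quickly from the next statement.

\begin{theorem}
\label{thm:main}
Let $d,n\geq 1$ and $r\geq 2$, and let $H$ be a graph with $r$ vertices and $m$ edges.
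Suppose that $c\colon E(K_{nr})\to\RR^d$ satisfies $c(K_{nr})=0$ and $\norm{c(e)}\leq 1$ for every edge $e$.
Then some $H$-factor $F$ of $K_{nr}$ has $\norm{c(F)}\leq 8drm$.
\end{theorem}

Earlier work is reviewed in Section~\ref{subsec:history}, and the idea of the proof is explained in Section~\ref{subsec:outline}.
Section~\ref{sec:deduction} derives the first two theorems from Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}.
Section~\ref{sec:norms}, which is not needed for any of the above, extends Theorem~\ref{thm:main} to all norms and thereby makes the bound in \eqref{eq:deviation} linear in $k$.
We close with some questions in Section~\ref{sec:conclusion}.

\subsection{History and known results}
\label{subsec:history}

The first case to be studied was that of perfect matchings.
Answering a question of Caro, Hansberg, Lauri, and Zarb \cite{CHLZ22}, Ehard, Mohr, and Rautenbach \cite{EMR20} and Kittipassorn and Sinsap \cite{KS23} showed that every balanced $2$-colouring of $K_{4n}$ has an exactly balanced perfect matching.
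Pardey and Rautenbach \cite{PR22} showed that exact balance can fail for three colours.
They conjectured that the left side of \eqref{eq:deviation}, called the \emph{deviation} of $F$, can be made $O(k^2)$ for perfect matchings, and they proved a bound of order $\sqrt{n}$ for fixed $k$.
Hollom \cite{Hol24} obtained the bound $4^{k^2}$ and raised the problem for $H$-factors.

The solution of Banerjee and Hollom \cite{BH26} starts from a $K_r$-factor of minimal norm.
It analyses swaps of two vertices by means of a carefully perturbed hyperplane, obtains explicit constants from volume and Gram--Schmidt estimates, and finally passes from $K_r$ to $H$.

A second proof was found by Hogan, Scott, and Tsarev \cite{HST26}, who settled the conjecture of Pardey and Rautenbach.
They allow arbitrary bounded vector labels and arbitrary spanning graphs of bounded degree, and for $H$-factors they obtain deviation $O(\Delta rk^2)$, where $\Delta$ is the maximum degree of $H$.
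Their argument uses a random partition to reduce to perfect matchings in $K_{n,n}$.
A fractional matching is then brought close to a union of paths, and these are rounded using a necklace-splitting theorem for signed measures, which rests on the ham sandwich theorem.

The proof below treats every $H$ directly.
It needs no hyperplane perturbation, no reduction to cliques or to bipartite graphs, and no topology.
The resulting deviation $O(krm)$ is better than that of \cite{HST26} in $k$, and worse by a factor of at most $O(r)$ in its dependence on $H$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
\label{subsec:outline}

We borrow from \cite{Hol24,BH26} the strategy of minimising a norm and then averaging over local changes; the principle that a local minimum is no worse than average also appears in work of Grover \cite{Gro92}.
The difficulty with this strategy is that changing a sum $p$ by $\delta$ changes its squared norm by $2\langle p,\delta\rangle+\norm{\delta}^2$.
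Averaging against the quadratic term gives only $\norm{p}=O(\sqrt n)$, as in \cite[Section 2]{Hol24}.

We remove this term by allowing changes on disjoint small sets of vertices to be made fractionally, and minimising over all the sums that arise.
By the Shapley--Folkman lemma, the minimiser $p$ needs to be fractional on at most $d$ of these sets, so it is close to the sum of a true $H$-factor.
Away from these sets, any local change can be made with arbitrarily small weight, and so satisfies $\langle p,\delta\rangle\geq 0$ with no error term.
Averaging this inequality bounds $\norm{p}$.

Rounding a relaxation by linear dependence is a classical idea \cite{Sta69,AE76,BF81}, and \cite{HST26} applies it to fractional matchings.
What we add is a relaxation in which the partition into small sets is itself optimised.

\section{Deducing Theorems \ref{thm:colours} and \ref{thm:vectors} from Theorem \ref{thm:main}}
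\label{sec:deduction}

In both cases, let $m\leq\binom r2$ be the number of edges of $H$.

For Theorem~\ref{thm:colours}, let $u_1,\dotsc,u_k$ be the standard basis of $\RR^k$, and put
\begin{equation}
\label{eq:labels}
c'(e)=u_{c(e)}-\tfrac1k(u_1+\dotsb+u_k).
\end{equation}
These vectors have norm at most $1$, and they sum to zero because $c$ is balanced.
Theorem~\ref{thm:main} gives an $H$-factor $F$ with $\norm{c'(F)}\leq 8krm$.
The deviation of $F$ is $\norm{c'(F)}_1\leq\sqrt{k}\,\norm{c'(F)}\leq 4k^{3/2}r^3$.

For Theorem~\ref{thm:vectors}, let $\mu=c(K_{nr})/\binom{nr}{2}$ be the mean colour, so that $\norm{\mu}\leq 1$.
Applying Theorem~\ref{thm:main} to $(c-\mu)/2$ gives an $H$-factor $F$ with $\norm{c(F)-nm\mu}\leq 16drm\leq 8dr^3$.
It remains to note that
\[
\norm{nm\mu}\leq\frac{n\binom r2}{\binom{nr}{2}}\,\alpha=\frac{r-1}{nr-1}\,\alpha\leq\frac{\alpha}{n}.
\]

\section{Finding a balanced \texorpdfstring{$H$}{H}-factor}
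\label{sec:proof}

We now prove Theorem~\ref{thm:main}.
Every $H$-factor has $nm$ edges, so there is nothing to prove if $n\leq 8dr$.
Assume from now on that $n>8dr$.

\subsection{Relaxing the problem}

Our one tool is the Shapley--Folkman lemma \cite{Sta69}, whose standard proof we include.

\begin{lemma}
\label{lem:sf}
Let $A_1,\dotsc,A_s\subseteq\RR^d$ be finite and non-empty.
Every $p\in\conv A_1+\dotsb+\conv A_s$ can be written as $p_1+\dotsb+p_s$, where $p_i\in\conv A_i$ for all $i$, and $p_i\in A_i$ for all but at most $d$ values of $i$.
\end{lemma}

\begin{proof}
The $d+s$ linear equations
\[
\sum_{i=1}^s\sum_{a\in A_i}\lambda_{i,a}\,a=p,\qquad\sum_{a\in A_i}\lambda_{i,a}=1\quad(1\leq i\leq s)
\]
have a non-negative solution; take one of minimal support.
It has at most $d+s$ non-zero entries, since otherwise we could move along a linear dependence between the corresponding columns until an entry vanished.
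Each $i$ accounts for at least one non-zero entry, so at most $d$ values of $i$ account for more than one.
Set $p_i=\sum_{a\in A_i}\lambda_{i,a}\,a$.
\end{proof}

\begin{definition}
A \emph{cell} is a set $U\subseteq V(K_{nr})$ with $\abs{U}\in\{r,2r,\dotsc,r^2\}$.
For a cell $U$, let
\[
A(U)=\{c(G):G\text{ is an $H$-factor of the complete graph on }U\}.
\]
A \emph{mixed sum} is a vector $p_1+\dotsb+p_s$ with $p_i\in\conv A(U_i)$ for each $i$, where $U_1,\dotsc,U_s$ is any partition of $V(K_{nr})$ into cells.
\end{definition}

The mixed sums form a finite union of polytopes, so there is a mixed sum $p$ of minimal norm.
Apply Lemma~\ref{lem:sf} to a partition giving $p$, and call a cell $U_i$ \emph{exceptional} if $p_i\notin A(U_i)$.
There are at most $d$ exceptional cells.
On every other cell $U_i$, choose an $H$-factor with sum $p_i$, and let $F_0$ be the union of these factors.
Then $F_0$ consists of $t\geq n-dr$ disjoint copies of $H$, and
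\begin{equation}
\label{eq:split}
p=c(F_0)+z,\qquad\norm{z}\leq drm,
\end{equation}
where $z$ is the sum of the $p_i$ over the exceptional cells.
As $n>8dr$, we have $t-1\geq n/2\geq r$.

Extend $F_0$ to an $H$-factor $F$ of $K_{nr}$ in any way.
This adds at most $drm$ edges, so
\[
\norm{c(F)}\leq\norm{c(F_0)}+drm\leq\norm{p}+2drm.
\]
It therefore suffices to show that $\norm{p}\leq 6drm$.

\subsection{Averaging over local changes}

We may assume that $p\neq 0$.
Define the linear functional $\varphi(x)=\langle p,x\rangle/\norm{p}$, which is the derivative of the norm at $p$.
It satisfies $\varphi(p)=\norm{p}$ and $\abs{\varphi(x)}\leq\norm{x}$ for all $x$.

\begin{lemma}
\label{lem:local}
Let $G$ be the union of $r$ of the copies of $H$ in $F_0$, and let $G'$ be any $H$-factor of the complete graph on $V(G)$.
Then $\varphi(c(G))\leq\varphi(c(G'))$.
\end{lemma}

\begin{proof}
Partition $V(K_{nr})$ into the exceptional cells, the cell $V(G)$, and the vertex sets of the other $t-r$ copies of $H$ in $F_0$.
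Let $\lambda\in[0,1]$.
Give each exceptional cell its old vector $p_i$, give $V(G)$ the vector $(1-\lambda)c(G)+\lambda c(G')$, and give each remaining cell the sum over its copy of $H$.
This shows that $p+\lambda(c(G')-c(G))$ is a mixed sum.
Its norm is thus smallest at $\lambda=0$, so the derivative there, which is $\varphi(c(G')-c(G))$, is non-negative.
\end{proof}

We apply Lemma~\ref{lem:local} to a random pair $G,G'$.
Choose a sequence of $r$ distinct copies of $H$ in $F_0$ uniformly at random, and let $G$ be their union.
Form an $r\times r$ array whose $i$th row lists the vertices of the $i$th copy, the rows being ordered independently and uniformly at random.
Taking $V(H)=[r]$, let $G'$ consist of one copy of $H$ on each \emph{column}, with vertex $i$ placed in row $i$.

Let $X$ be the set of the $r^2\binom t2$ edges of $K_{nr}$ which join two different copies of $H$ in $F_0$.
Each edge of $F_0$ lies in $G$ with probability $r/t$.
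Each of the $rm$ edges of $G'$ joins two fixed positions in different rows of the array, and so is uniformly distributed on $X$.
Taking expectations in Lemma~\ref{lem:local}, we obtain
\begin{equation}
\label{eq:average}
\frac rt\,\varphi(c(F_0))\leq\frac{rm}{r^2\binom t2}\,\varphi(c(X)).
\end{equation}

An edge outside $X$ either meets one of the at most $dr^2$ vertices missed by $F_0$, or has both ends in the same copy of $H$.
Since $c(K_{nr})=0$ and $dr\geq 2$, it follows that
\[
\varphi(c(X))\leq\norm{c(X)}=\norm{c(E(K_{nr})\setminus X)}\leq dr^2\cdot nr+\tfrac12nr^2\leq\tfrac54dnr^3.
\]
Substituting this into \eqref{eq:average} and using $t-1\geq n/2$ gives
\[
\varphi(c(F_0))\leq\frac{2m}{r^2(t-1)}\cdot\frac54dnr^3\leq 5drm.
\]
By \eqref{eq:split}, we conclude that $\norm{p}=\varphi(c(F_0))+\varphi(z)\leq 6drm$.
This proves Theorem~\ref{thm:main}.
\qed

\section{Moving to an arbitrary norm}
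\label{sec:norms}

The argument above made very little use of the inner product.

\begin{theorem}
\label{thm:norms}
Theorem~\ref{thm:main} holds, with the same constant, for every norm $\norm{\cdot}$ on $\RR^d$.
\end{theorem}

\begin{proof}
Suppose first that the norm is differentiable away from the origin, and let $\varphi$ be its derivative at $p\neq 0$.
Then $\varphi$ is linear, $\varphi(p)=\norm{p}$ by homogeneity, and $\abs{\varphi(x)}\leq\norm{x}$ by the triangle inequality.
The proof in Section~\ref{sec:proof} now applies word for word.

For a general norm, fix $\varepsilon>0$.
By compactness, there are linear functionals $\ell_1,\dotsc,\ell_J$ with $\max_j\abs{\ell_j(x)}\leq\norm{x}\leq(1+\varepsilon)\max_j\abs{\ell_j(x)}$ for all $x$.
If $q$ is a sufficiently large even integer, then the norm $\norm{x}'=\bigl(J^{-1}\sum_j\ell_j(x)^q\bigr)^{1/q}$ is differentiable away from the origin and satisfies $\norm{x}'\leq\norm{x}\leq(1+2\varepsilon)\norm{x}'$.
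The first case then gives an $H$-factor $F$ with $\norm{c(F)}\leq(1+2\varepsilon)8drm$.
As there are only finitely many $H$-factors, we may let $\varepsilon\to0$.
\end{proof}

\begin{corollary}
\label{cor:linear}
If $H$ has $m$ edges, then the right side of \eqref{eq:deviation} may be replaced by $16krm$.
In particular, every balanced $k$-colouring of $K_{2kn}$ has a perfect matching of deviation at most $32k$.
\end{corollary}

\begin{proof}
The vectors $c'(e)$ in \eqref{eq:labels} have $\ell_1$-norm at most $2$.
Apply Theorem~\ref{thm:norms} to $c'/2$ with the $\ell_1$-norm on $\RR^k$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The linear dependence on $d$ in Theorem~\ref{thm:norms} is necessary.
To see this, colour $K_{2n}$ by a decomposition into $k=2n-1$ perfect matchings, and define $c'$ by \eqref{eq:labels}.
For any perfect matching $M$, every coordinate of $c'(M)$ is an integer minus $n/k$, and so has absolute value at least $(n-1)/k$.
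Hence $\norm{c'(M)}_1\geq(k-1)/2$.
In the Euclidean norm, the same example gives a lower bound of order only $\sqrt d$, which leaves the following open.

\begin{question}
For fixed $H$, can the bound in Theorem~\ref{thm:main} be improved to $O(\sqrt d)$?
\end{question}

The example relies on the target $n/k$ being far from an integer, which cannot happen in the setting of Theorem~\ref{thm:colours}.
It therefore does not show that Corollary~\ref{cor:linear} is sharp.

\begin{question}
Does every balanced $k$-colouring of $K_{2kn}$ have a perfect matching of deviation $o(k)$, uniformly in $n$?
\end{question}

\end{document}
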